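\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\inP}{\stackrel{P}{\longrightarrow}}
\newcommand{\inD}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\eqD}{\stackrel{\mathcal D}{=}}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the chi-square limit\\ in functional quadratic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horv\'ath and Reeder proved that their statistic for testing the quadratic term in a functional regression has a chi-square limit when the predictors are Gaussian. We give a short proof in which estimated and true eigenfunctions are never compared. By the rotation invariance of a Gaussian sample, the statistic has exactly the same distribution as its counterpart in an ordinary regression on independent standard normal variables. The classical central limit theorem then gives the result. The argument needs no separation of the eigenvalues and only two moments of the errors.
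\end{abstract}

\section{Introduction and results}

When a number is predicted from a curve, such as the fat content of meat from its absorbance spectrum, a linear relation may be too restrictive. Yao and M\"uller \cite{YM} proposed adding a quadratic term, and Horv\'ath and Reeder \cite{HR} constructed a test, based on functional principal components, of whether that term is needed. We refer to Horv\'ath and Kokoszka \cite{HK} for background and to Tekbudak \textit{et al.} \cite{TAMS} for a numerical comparison with other tests of linearity.

The null limit of the test statistic is derived in \cite{HR} through eleven lemmas. They start from the root-$N$ consistency of the empirical eigenfunctions (Dauxois \textit{et al.} \cite{DPR}, Bosq \cite{B}) and bound the resulting remainder terms with limit theorems in Hilbert spaces. We know of no other proof. In this paper, an identity in distribution takes the place of all these bounds.

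The symmetry we use is well known. L\"auter \cite{L} and L\"auter \textit{et al.} \cite{LGK} observed that linear scores of a Gaussian sample are spherically distributed whenever their weights depend only on the matrix of sums of products, and they built exact tests on this fact. See L\"auter \textit{et al.} \cite{LRG} for principal component scores, and Xia \textit{et al.} \cite{X} for $F$-tests with rotation invariant designs. That a spherical matrix is determined in law by its Gram matrix is also classical (Dawid \cite{D}, Fang and Zhang \cite{FZ}). Our contribution is to apply these ideas to the principal component scores together with one unobservable score, that of the slope function. This turns the truncated part of the linear term into additional normal noise.

Let $X_1,X_2,\dots$ be random elements of $L^2[0,1]$ with mean $\mu_X$ and covariance operator $C$. The eigenvalues of $C$ are $\lambda_1\ge\lambda_2\ge\cdots$, with orthonormal eigenfunctions $v_1,v_2,\dots$. With $X_n^c=X_n-\mu_X$ and $k\in L^2[0,1]$, the responses follow the model
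\[
Y_n=\mu+\langle k,X_n^c\rangle+\int_0^1\!\!\int_0^1h(s,t)X_n^c(s)X_n^c(t)\,ds\,dt+\varepsilon_n ,
\]
and the null hypothesis is $H_0: h=0$.

Fix $p\ge1$ and put $r=p(p+1)/2$. From a sample of size $N$, form the mean $\bar X$ and the operator
\[
\hat C=\frac1N\sum_{n=1}^N\langle X_n-\bar X,\,\cdot\,\rangle\,(X_n-\bar X).
\]
Let $\hat v_1,\dots,\hat v_p$ be orthonormal eigenfunctions for its $p$ largest eigenvalues, computed from $\hat C$ by any fixed measurable rule. Their signs do not affect the statistic. Let
\[
\hat F_n=\bigl(\langle X_n-\bar X,\hat v_1\rangle,\dots,\langle X_n-\bar X,\hat v_p\rangle\bigr)^T,
\]
and let $\hat D_n\in\mathbb R^r$ list the products $\hat F_{n,i}\hat F_{n,j}$, $i\le j$. Regress $Y_n$ on $(\hat D_n,\hat F_n,1)$ by least squares. Write $\hat A$ for the coefficient vector of $\hat D_n$ and $\hat\tau^2$ for the average squared residual. The statistic of \cite{HR} is
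\[
U_N=\frac N{\hat\tau^2}\,\hat A^T(\hat G-\hat M\hat M^T)\hat A,
\qquad \hat G=\frac1N\sum_{n=1}^N\hat D_n\hat D_n^T,\qquad \hat M=\frac1N\sum_{n=1}^N\hat D_n .
\]
We set $U_N=0$ if $\hat\tau=0$ or the coefficients are not unique. By Theorem \ref{main}, the probability of this event tends to zero.

\begin{assumption}\label{aX}
The $X_n$ are independent, identically distributed and Gaussian, and $\lambda_p>0$.
\end{assumption}

\begin{assumption}\label{aE}
The $\varepsilon_n$ are independent and identically distributed with mean $0$ and variance $\sigma^2<\infty$, and they are independent of $\{X_n\}$.
\end{assumption}

\begin{assumption}\label{aN}
Either $\sigma^2>0$, or both $\lambda_{p+1}>0$ and $Ck\ne0$.
\end{assumption}

Assumption \ref{aN} only rules out a perfect fit. If it fails, then under $H_0$ the response $Y_n$ is an affine function of $\hat F_n$, and the formula for $U_N$ reads $0/0$. The assumption is implicit in \cite{HR}, where the proof divides by $\sigma^2+\sum_{i>p}\lambda_i\langle k,v_i\rangle^2$.

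\begin{theorem}\label{main}
Under $H_0$ and Assumptions \ref{aX}--\ref{aN}, we have $U_N\inD\chi^2(r)$ as $N\to\infty$.
\end{theorem}

This contains Theorem 1.1 of \cite{HR}, which also requires $E\varepsilon_n^4<\infty$ and $\lambda_1>\dots>\lambda_{p+1}$. Section \ref{sproof} gives the proof, using two lemmas established in Section \ref{slemmas}. The second lemma is needed only when $\sigma=0$.

\begin{remark}
Our argument depends on the normality of the predictors. Remark 1.1 of \cite{HR} suggests, without proof, that it is enough for the first $p$ scores to be independent with vanishing first and third moments. Some condition on the later scores is needed as well. For example, take $p=1$, $\sigma>0$, $k=v_2$ and $X_n=\xi_nv_1+\frac12(\xi_n^2-1)v_2$, where the $\xi_n$ are independent standard normal. Under $H_0$ we have $Y_n=\mu+\frac12(\xi_n^2-1)+\varepsilon_n$. The law of large numbers gives $\hat v_1\to v_1$ up to sign, and then $\hat A\to1/2$, $\hat G-\hat M^2\to2$ and $\hat\tau^2\to\sigma^2$. Hence $U_N\to\infty$.
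\end{remark}

\section{Proof of Theorem \ref{main}}\label{sproof}

Throughout, $N\ge p+2$. We first write $U_N$ in a form that displays its invariances, then replace the scores by independent normal variables, and finally take the limit.

\medskip\noindent\textit{Step 1: invariances of the statistic.}
Let $z$ be a matrix with rows $z_1,\dots,z_N\in\mathbb R^p$ and mean row $\bar z$, and let $y\in\mathbb R^N$. Fit a polynomial $f$ of degree at most two to the points $(z_n,y_n)$ by least squares, and let $q$ be its homogeneous quadratic part. With $\bar q$ denoting the average of the numbers $q(z_n-\bar z)$, define
\begin{equation}\label{u}
u(z,y)=\frac{\sum_n\bigl(q(z_n-\bar z)-\bar q\bigr)^2}{N^{-1}\sum_n\bigl(y_n-f(z_n)\bigr)^2},
\end{equation}
and put $u=0$ if $f$ is not unique or the denominator vanishes. The value of $u$ does not change if we
\begin{itemize}
\item[(i)] apply the same invertible affine map to every $z_n$;
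\item[(ii)] add the same affine function of $z_n$ to every $y_n$;
\item[(iii)] multiply $y$ by a nonzero constant.
\end{itemize}
Indeed, (i) and (ii) preserve the residuals and the numbers $q(z_n-\bar z)$, while (iii) scales the numerator and the denominator equally.

Let $\hat F$ be the matrix with rows $\hat F_n$. These rows average to zero, and the fit to $(\hat F,Y)$ has $q(\hat F_n)=\hat A^T\hat D_n$. Hence $U_N=u(\hat F,Y)$. Put $w_n=\langle k,X_n-\bar X\rangle$. Under $H_0$, the difference $Y_n-w_n-\varepsilon_n$ does not depend on $n$, so (ii) gives
\begin{equation}\label{Uw}
U_N=u(\hat F,\,w+\varepsilon).
\end{equation}

\medskip\noindent\textit{Step 2: an exact reduction.}
Let $(Z,g)$ be an $N\times(p+1)$ matrix of independent standard normal variables, independent of $\{X_n\}$ and $\{\varepsilon_n\}$, where $g$ is the last column. Subtracting the column means gives $(Z^c,g^c)$. Let $d$ be the distance from $w$ to the column space of $\hat F$, and let $d_0$ be the distance from $g^c$ to the column space of $Z^c$. We show in Lemma \ref{rot} that
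\begin{equation}\label{rep}
(\hat F,w)\eqD(Z^c,g^c)\,T,
\end{equation}
where $T$ is an upper triangular matrix depending only on $X_1,\dots,X_N,Z,g$. Its first $p$ diagonal entries are positive, and its last one is $d/d_0$.

Thus the first $p$ columns on the right of \eqref{rep} are an invertible linear transform of $Z^c$, and the last column is $(d/d_0)g^c$ plus a linear combination of the columns of $Z^c$. Since $\varepsilon$ is independent of both sides of \eqref{rep}, we obtain from \eqref{Uw}, (i) and (ii) that
\[
U_N\eqD u\bigl(Z,\ \varepsilon+(d/d_0)\,g\bigr).
\]

We now normalize the response. Write $\varepsilon_n=\sigma\eta_n$, where the $\eta_n$ are independent and identically distributed with mean $0$ and variance $1$. If $\sigma=0$, take them to be standard normal and independent of everything else. We have $\sigma^2+d^2/N>0$ almost surely, either because $\sigma>0$ or by Lemma \ref{noiseless}. Put
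\[
(a,b)=\frac{(\sigma,\ d/\sqrt N)}{\sqrt{\sigma^2+d^2/N}},\qquad \kappa=\frac{\sqrt N}{d_0}.
\]
Then (iii) yields
\begin{equation}\label{red}
U_N\eqD u(Z,y),\qquad y=a\eta+b\kappa g .
\end{equation}
Here $a^2+b^2=1$, and $(a,b)$ is a function of $X_1,\dots,X_N$, so it is independent of $(Z,g,\eta)$. Also $\kappa\inP1$, because $d_0^2$ is the residual sum of squares in the regression of $g$ on $Z$ and a constant, and so has the $\chi^2(N-p-1)$ distribution. Nothing else about $a$, $b$ and $\kappa$ will be used.

\medskip\noindent\textit{Step 3: the limit.}
For $x\in\mathbb R^p$, let $\phi(x)\in\mathbb R^r$ list the Hermite polynomials $(x_i^2-1)/\sqrt2$ and $x_ix_j$, $i<j$. Put $\psi(x)=(\phi(x)^T,x^T,1)^T\in\mathbb R^m$, where $m=r+p+1$. The entries of $\psi$ form a basis of the polynomials of degree at most two, and this basis is orthonormal under the standard normal law. By the law of large numbers and the central limit theorem,
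\[
\Sigma=\frac1N\sum_{n=1}^N\psi(Z_n)\psi(Z_n)^T\inP I_m,\qquad
\binom{S_1}{S_2}=\frac1{\sqrt N}\sum_{n=1}^N\binom{\eta_n\psi(Z_n)}{g_n\psi(Z_n)}\inD \mathcal N(0,I_{2m}).
\]
The characteristic function $\Phi_N$ of $(S_1,S_2)$ therefore converges uniformly on bounded sets. Since $(a,b)$ lies on the unit circle and is independent of $(S_1,S_2)$,
\[
Ee^{it^T(aS_1+bS_2)}=E\,\Phi_N(at,bt)\longrightarrow e^{-|t|^2/2},\qquad t\in\mathbb R^m.
\]
As $\Sigma\inP I_m$ and $\kappa\inP1$, the least squares polynomial $f=\hat\theta^T\psi$ for the data $(Z,y)$ satisfies
\begin{equation}\label{theta}
\sqrt N\,\hat\theta=\Sigma^{-1}(aS_1+b\kappa S_2)\inD\mathcal N(0,I_m).
\end{equation}

The denominator in \eqref{u} equals $N^{-1}\sum_ny_n^2-\hat\theta^T\Sigma\hat\theta$. This tends to $1$ in probability, because $\hat\theta\inP0$ and the averages of $\eta_n^2$, $g_n^2$ and $\eta_ng_n$ tend to $1$, $1$ and $0$.

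For the numerator, let $\hat\alpha$ consist of the first $r$ entries of $\hat\theta$. Then $q(x)=\hat\alpha^T(\phi(x)-\phi(0))$, so the numerator equals $N\hat\alpha^TK\hat\alpha$, where $K$ is the sample covariance matrix (with divisor $N$) of the vectors $\phi(Z_n-\bar Z)$. The entries of $K$ are fixed polynomials in the sample moments of the $Z_n$ of order at most four. By the law of large numbers, $K$ tends in probability to the covariance matrix of $\phi(Z_1-EZ_1)$, which is $I_r$. Together with \eqref{theta}, this gives
\[
u(Z,y)=|\sqrt N\,\hat\alpha|^2+o_P(1)\inD\chi^2(r),
\]
and the theorem follows from \eqref{red}.\qed

\section{Technical lemmas}\label{slemmas}

We keep the notation of Section \ref{sproof}, and we suppose that Assumption \ref{aX} holds and $N\ge p+2$.

\begin{lemma}\label{rot}
There is an upper triangular matrix $T$, depending only on $X_1,\dots,X_N,Z,g$, whose first $p$ diagonal entries are positive and whose last diagonal entry is $d/d_0$, such that \eqref{rep} holds.
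\end{lemma}

\begin{proof}
Put $W=(\hat F,w)$, $V=(Z^c,g^c)$ and $\one=(1,\dots,1)^T$. Let $\Gamma$ be the compact group of orthogonal $N\times N$ matrices $O$ with $O\one=\one$. Call a random matrix \emph{invariant} if its law is unchanged under left multiplication by each $O\in\Gamma$.

We first show that $W$ is invariant. For $O\in\Gamma$, the curves $X_n'=\sum_\ell O_{n\ell}X_\ell$ are jointly Gaussian with the same means and covariances as the $X_n$, so the two samples have the same law. Since $O^T\one=\one$ and $O^TO=I$, they also have the same $\bar X$ and the same $\hat C$, and hence the same $\hat v_i$. The matrix $W$ computed from the $X_n'$ is therefore $OW$, which proves the claim. The same argument shows that $V$ is invariant.

The sample covariance matrix of more than $j$ independent copies of a nondegenerate normal vector in $\mathbb R^j$ is almost surely nonsingular. Thus $V$ has rank $p+1$. Applying the same fact to the vectors $(\langle X_n,v_i\rangle)_{i\le p}$, we see that $\hat C$ has at least $p$ positive eigenvalues, so $\hat F$ has rank $p$. The Gram--Schmidt procedure now gives upper triangular matrices $R$ and $R_0$ with
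\[
R^TR=W^TW,\qquad R_0^TR_0=V^TV .
\]
Their first $p$ diagonal entries are positive, and their last ones are $d\ge0$ and $d_0>0$, respectively. Set $T=R_0^{-1}R$. Then $VT$ is invariant, because $R_0$ is a function of $V^TV$ and $R$ is independent of $V$.

By construction, $(VT)^T(VT)=W^TW$, and the columns of both $VT$ and $W$ are orthogonal to $\one$. So at almost every sample point there is an $O\in\Gamma$ with $VT=OW$. For a bounded Borel function $\gamma$, let $\bar\gamma(x)=\int_\Gamma\gamma(Ox)\,dO$ be its average under the Haar probability measure. Then $\bar\gamma(VT)=\bar\gamma(W)$ almost surely, and the invariance of the two matrices gives
\[
E\gamma(W)=E\bar\gamma(W)=E\bar\gamma(VT)=E\gamma(VT).\qedhere
\]
\end{proof}

The remaining lemma deals with the case of errors that vanish identically.

\begin{lemma}\label{noiseless}
If $\lambda_{p+1}>0$ and $Ck\ne0$, then $d>0$ almost surely.
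\end{lemma}

\begin{proof}
If $d=0$, then some $k'$ in the span of $\hat v_1,\dots,\hat v_p$ satisfies $\langle k-k',X_n-\bar X\rangle=0$ for all $n$. Hence $\hat Ck=\hat Ck'$, so the $p+1$ functions $\hat Ck,\dots,\hat C^{p+1}k$ lie in that span, and their Gram determinant $\Delta$ vanishes. We show that $P(\Delta=0)=0$.

Let $L$ be spanned by $p+1$ of the $v_i$, all with positive eigenvalues and not all orthogonal to $k$. Condition on the components of the $X_n^c$ orthogonal to $L$. Then $\Delta$ is a polynomial in the coordinates in $L$, which have a joint density, so it suffices to show that this polynomial is not identically zero. As $\Delta$ is homogeneous in $(X_1^c,\dots,X_N^c)$, the terms of top degree are obtained by setting the components orthogonal to $L$ equal to zero. It is therefore enough to find one sample in $L$ with $\Delta\ne0$. Since $N\ge p+2$, every positive definite operator on $L$ is the sample covariance operator of $N$ points of $L$. Choose one with distinct eigenvalues and no eigenvector orthogonal to $k$. Then $\hat Ck,\dots,\hat C^{p+1}k$ are linearly independent by the Vandermonde determinant, so $\Delta\neq0$.
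\end{proof}

\begin{thebibliography}{99}

\bibitem{B} Bosq, D. (2000). \textit{Linear Processes in Function Spaces}. New York: Springer.

\bibitem{DPR} Dauxois, J., Pousse, A. and Romain, Y. (1982). Asymptotic theory for the principal component analysis of a vector random function: Some applications to statistical inference. \textit{J. Multivariate Anal.} \textbf{12} 136--154.

\bibitem{D} Dawid, A.P. (1977). Spherical matrix distributions and a multivariate model. \textit{J. Roy. Statist. Soc. Ser. B} \textbf{39} 254--261.

\bibitem{FZ} Fang, K.-T. and Zhang, Y.-T. (1990). \textit{Generalized Multivariate Analysis}. Berlin: Springer.

\bibitem{HK} Horv\'ath, L. and Kokoszka, P. (2012). \textit{Inference for Functional Data with Applications}. New York: Springer.

\bibitem{HR} Horv\'ath, L. and Reeder, R. (2013). A test of significance in functional quadratic regression. \textit{Bernoulli} \textbf{19} 2120--2151. arXiv:1105.0014.

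\bibitem{L} L\"auter, J. (1996). Exact $t$ and $F$ tests for analyzing studies with multiple endpoints. \textit{Biometrics} \textbf{52} 964--970.

\bibitem{LGK} L\"auter, J., Glimm, E. and Kropf, S. (1998). Multivariate tests based on left-spherically distributed linear scores. \textit{Ann. Statist.} \textbf{26} 1972--1988.

\bibitem{LRG} L\"auter, J., Roso\l owski, M. and Glimm, E. (2012). Exact multivariate tests -- a new effective principle of controlled model choice. arXiv:1202.2045.

\bibitem{TAMS} Tekbudak, M.Y., Alfaro C\'ordoba, M., Maity, A. and Staicu, A.-M. (2017). A comparison of testing methods in scalar-on-function regression. arXiv:1710.05729.

\bibitem{X} Xia, L., Feng, O.Y., Feng, Y., Xu, M. and Samworth, R.J. (2026). Is the regression $F$-test doubly robust? arXiv:2609.39905.

\bibitem{YM} Yao, F. and M\"uller, H.-G. (2010). Functional quadratic regression. \textit{Biometrika} \textbf{97} 49--64.

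\end{thebibliography}

\end{document}
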